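\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\gb}{\bar g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
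\newcommand{\sR}{\mathscr R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[Static vacuum extensions with disconnected boundary]{Static vacuum extensions of Bartnik data\\ with disconnected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bartnik's static extension problem near the exterior of $N$ disjoint bounded domains in $\R^n$. For any $N$ and any shapes, the nearly flat static vacuum extensions of nearly Euclidean boundary data correspond to the critical points of a mass function on the space of rigid configurations of the domains. For $N=1$ this is the existence and local uniqueness theorem of An and Huang. For $N\ge2$ the conclusion of that theorem always fails: each of $0,1,2,\dots$ is the exact number of nearby extensions for an open set of arbitrarily small perturbations. If the domains are allowed to move, however, extensions exist for all shapes and all perturbations whose masses have the same sign and sufficiently different magnitudes. In particular, two round spheres of positive mass can be in static equilibrium.
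\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$. A Riemannian metric $g$ and a positive function $u$ on an $n$-manifold form a \emph{static vacuum pair} if
\[
u\Ric_g=\nabla_g^2u,\qquad \Delta_gu=0,
\]
that is, if $\pm u^2dt^2+g$ is Ricci flat. Such pairs describe the gravitational field outside matter at rest. They also arise when the ADM mass is minimized while the induced metric $g^\intercal$ and the mean curvature $H_g$ of the boundary are held fixed. The pair $(g^\intercal,H_g)$ is called the \emph{Bartnik boundary data}, after the following conjecture \cite[Conjecture 7]{Ba02}.

\begin{Conjecture}[Bartnik]
The boundary data of a compact manifold with nonnegative scalar curvature and mean convex boundary are induced by exactly one asymptotically flat static vacuum manifold.
\end{Conjecture}

Further hypotheses are needed in general \cite{An23}, and most positive results are perturbative. Data near the round sphere were treated by Miao \cite{Mi} under a symmetry assumption, and then by Anderson \cite{An15}, building on the elliptic formulation of Anderson and Khuri \cite{AK}. An and Huang \cite[Theorem 3]{AH} proved existence and local uniqueness near the data of any connected \emph{static regular} hypersurface of $\R^n$. They verified this condition for star-shaped and for generic hypersurfaces; see also \cite{AH2}. Other backgrounds are considered in \cite{AH3,AAEH}. The strongest result at the Euclidean metric is the recent theorem of An and Huang \cite[Theorem 2]{AH26}, which applies to every bounded domain with smooth connected boundary.

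The one remaining hypothesis on the smooth embedded boundary is thus that it be connected. The introduction of \cite{AH} relates this hypothesis to the static many-body conjecture and leaves open whether arbitrary data can be prescribed without it. In this paper we develop the local theory for any number of boundary components and answer that question.

Fix bounded connected open sets $\Omega_1,\dots,\Omega_N\subset\R^n$, the \emph{bodies}, with smooth connected boundaries $\Sigma_i$. Let $\Sigma$ be the disjoint union of the $\Sigma_i$. A \emph{configuration} is a tuple $c=(E_1,\dots,E_N)$ of orientation-preserving rigid motions such that the sets $E_i\overline{\Omega}_i$ are disjoint. We put
\[
M_c=\R^n\setminus\textstyle\bigcup_iE_i\Omega_i
\]
and use $c$ to identify $\partial M_c$ with $\Sigma$. Every connected exterior region with smooth compact boundary has this form. The configurations with $E_1=\mathrm{Id}$ form a manifold $\cC$ of dimension $(N-1)n(n+1)/2$.

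Let $\gb$ be the Euclidean metric, and let $A$ and $H$ be the second fundamental form and mean curvature of $\Sigma$ for the normal pointing out of the bodies. We fix $\alpha\in(0,1)$ and $q\in(\frac{n-2}2,n-2)$ with $q\ne n-3$; the last condition is vacuous for $n\le4$. Let $\cB$ be the space of pairs $b=(\tau,\phi)$, where $\tau\in C^{2,\alpha}(\Sigma)$ is a symmetric $2$-tensor and $\phi\in C^{1,\alpha}(\Sigma)$ is a function. With $\varkappa=2(n-1)|S^{n-1}|$, the \emph{linearized masses} of $b$ are
\[
m_i(b)=-\frac1\varkappa\int_{\Sigma_i}(A\cdot\tau+2\phi)\,d\sigma,\qquad m(b)=\sum_im_i(b).
\]

\begin{Definition}
An \emph{extension of $b\in\cB$ on $M_c$} is a static vacuum pair $(g,u)$ with $(g^\intercal,H_g)=(\gb^\intercal,H)+b$ whose \emph{size} $\|(g-\gb,u-1)\|_{C^{2,\alpha}_{-q}(M_c)}$ is finite. Two extensions, possibly on different configurations, are \emph{equivalent} if they are related by a diffeomorphism that induces the identity on $\Sigma$.

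A statement holds for \emph{small data in the direction $b^*\in\cB$} if, for some $\eta>0$, it holds for all $b=\epsilon b'$ with $0<\epsilon<\eta$ and $\|b'-b^*\|<\eta$. These data form an open set with $0$ in its closure.
\end{Definition}

Our first theorem is a necessary and sufficient condition for existence. It has no hypothesis on the number or the shape of the bodies.

\begin{Theorem}\label{th:red}
Let $U$ be an open set with compact closure in $\cC$. There are $\epsilon_0,C>0$ and a smooth function $\mu(b,c)$, defined for $\|b\|<\epsilon_0$ and $c\in U$, with the following properties.
\begin{enumerate}
\item Each critical point $c$ of $\mu(b,\cdot)$ determines an extension of $b$ on $M_c$, of size at most $C\|b\|$ and ADM mass $\mu(b,c)$. Distinct critical points determine inequivalent extensions.
\item For each compact $\cK\subset U$ there is $\delta_0>0$ such that every extension of $b$ on $M_{c_0}$, $c_0\in\cK$, of size $\delta\le\delta_0$ is equivalent to the extension determined by a critical point $c$ with $\dist(c,c_0)\le C\delta$.
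\item We have $\|\mu(b,\cdot)-m(b)-W(b,\cdot)\|_{C^2(U)}\le C\|b\|^3$. Here $W(\cdot,c)$ is a bounded quadratic form on $\cB$, which is independent of $U$ and depends smoothly on $c\in\cC$.
\end{enumerate}
\end{Theorem}

If $N=1$, then $\cC$ is a point, and Theorem~\ref{th:red} is the Euclidean existence and local uniqueness theorem of \cite{AH,AH26}. The next result shows that the conclusion of that theorem holds \emph{if and only if} the boundary is connected.

\begin{Theorem}\label{th:count}
Let $N\ge2$ and $c_0\in\cC$. For every sufficiently small $\delta>0$ and every integer $j\ge0$, there is $b^*\in\cB$ such that small data in the direction $b^*$ have, up to equivalence, exactly $j$ extensions of size at most $\delta$ on $M_{c_0}$.

Moreover, for every $b^*$ in an open dense subset of $\cB$, there is $\delta>0$ such that small data in the direction $b^*$ have no extension of size at most $\delta$ on $M_{c_0}$.
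\end{Theorem}

One should therefore allow the bodies to move. Newtonian attraction suggests that distant bodies of positive mass are never in equilibrium. The opposite is true when the masses are sufficiently different.

\begin{Theorem}\label{th:exist}
Let the bodies be arbitrary, and let $b_i$ be arbitrary data on $\Sigma_i$ whose linearized masses are all positive or all negative. Let $d_*>0$ and $t_1=1$, and choose $t_2,\dots,t_N>0$ successively, each sufficiently small. Then small data $b$ in the direction $(t_1b_1,\dots,t_Nb_N)$ have an extension of size $O(\|b\|)$ on some $M_c$ in which the bodies are at mutual distance at least $d_*$.
\end{Theorem}

The sign condition is sharp already for two star-shaped bodies.

\begin{Theorem}\label{th:star}
Let $N\ge2$, and let each $\Omega_i$ be star-shaped about $0\in\Omega_i$. Let $b^*|_{\Sigma_i}$ be the derivative at $\epsilon=0$ of the data induced on $\Sigma_i$ by the Schwarzschild metric $(1+\frac{\epsilon m_i}2|x|^{2-n})^{4/(n-2)}\gb$. Suppose that $m_1\ne0$, $m_1m_2\le0$, and $m_i=0$ for $i\ge3$. Then $W(b^*,\cdot)$ has no critical point in $\cC$. Consequently, for each compact $\cK\subset\cC$ there is $\delta>0$ such that small data in the direction $b^*$ have no extension of size at most $\delta$ on any $M_c$ with $c\in\cK$.
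\end{Theorem}

The condition on the ratio of the masses cannot be dropped either.

\begin{Corollary}\label{co:spheres}
Let $n=3$. On two spheres, prescribe the unit round metric and the constant mean curvatures $2-\epsilon$ and $2-t\epsilon$.
\begin{enumerate}
\item If $t>0$ is sufficiently small, an extension exists for all small $\epsilon>0$.
\item If $t\le0$ or $t=1$, then for each compact $\cK\subset\cC$ there is $\delta>0$ such that, for all small $\epsilon>0$, no $M_c$ with $c\in\cK$ carries an extension of size at most $\delta$.
\end{enumerate}
\end{Corollary}

These results come from a formula for $W$, Proposition~\ref{pr:split}. Up to a constant, $W$ is a Newtonian interaction plus a \emph{nonnegative} term. That term is the least energy needed to cancel, inside each body, the field of the other bodies. It acts as a repulsion, much as in the levitation of a perfect diamagnet, and at a suitable distance it balances the attraction. The data in Corollary~\ref{co:spheres}(1) bound spherical caps, and the two bodies are convex and far apart. This does not contradict the static many-body conjecture as formulated in \cite{BS}, since we do not claim that the bodies can be filled with static matter obeying an energy condition.

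Like the uniqueness statements in \cite{AH,AH26}, our uniqueness and nonexistence statements are local. We do not exclude extensions that are far from flat, or extensions whose configurations leave every compact subset of $\cC$ as $b\to0$.

We use several ideas from earlier work. The gauged boundary value problem and the Green-type identity come from \cite{AK,AH}. The observation that the stability of flat space \cite{CM} passes to exterior regions and controls the kernel is due to An and Huang \cite{AH26}; our Proposition~\ref{pr:energy} is an inhomogeneous version of it for several bodies. Force balance was used by Andersson and Schmidt \cite{AS} to construct static systems of elastic bodies from Newtonian equilibria. The case $t=1$ of Corollary~\ref{co:spheres} uses an argument of Beig and Schoen \cite{BS}.

Section~\ref{se:pre} collects notation and variation formulas, and Section~\ref{se:energy} proves the energy identity. Theorem~\ref{th:red} is proved in Section~\ref{se:red}. We compute $W$ in Section~\ref{se:W} and prove Theorem~\ref{th:count} in Section~\ref{se:count}. The remaining results are proved in Section~\ref{se:eq}.

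\section{Preliminaries}\label{se:pre}

\subsection{Basic definitions and notation}

When $c$ is fixed, we write $M=M_c$, denote the displaced bodies and their boundaries again by $\Omega_i$ and $\Sigma_i$, and put $\Omega=\bigcup\Omega_i$. The normals $\nu$ and $\nu_g$ point into $M$. Operators, inner products and measures without a subscript are Euclidean, and $D$ denotes linearization at the flat metric. We set
\[
\beta h=-\Div h+\tfrac12d\tr h,\qquad \cD_gV=\tfrac12L_Vg,\qquad \beta_g^*V=\cD_gV-\tfrac12(\Div_gV)g .
\]
Then
\[
D\Ric(h)=-\tfrac12\Delta h-\cD\beta h,\qquad DR(h)=\Div(\Div h-d\tr h),
\]
and we write $DG(h)=D\Ric(h)-\frac12DR(h)\gb$.

The weighted H\"older space $C^{l,\alpha}_\delta$ consists of tensors of order $|x|^\delta$, with one further power of decay for each derivative. The following facts are standard \cite{LM,Ba86}.

\begin{lemma}\label{le:lap}
For $l\ge2$, the map $f\mapsto(\Delta f,f|_\Sigma)$ from $C^{l,\alpha}_\delta(M)$ to $C^{l-2,\alpha}_{\delta-2}(M)\times C^{l,\alpha}(\Sigma)$ is surjective if $0<\delta<1$, is an isomorphism if $2-n<\delta<0$, and is injective with closed range if $1-n<\delta<2-n$.
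\end{lemma}

Let $\fg$ be the space of Euclidean Killing fields. For $K=(K_1,\dots,K_N)\in\fg^N$ we introduce two vector fields on $\R^n$.
\begin{itemize}
\item $X_K$ is the Lipschitz field that equals $K_i$ on $\Omega_i$, is harmonic in $M$, and is $O(|x|^{2-n})$.
\item $Y_K=\sum\chi_iK_i$, where the $\chi_i$ are cutoff functions with disjoint compact supports and $\chi_i=1$ near $\overline\Omega_i$.
\end{itemize}
The formula
\[
\langle K,K'\rangle_c=\int_{\R^n}\nabla X_K\cdot\nabla X_{K'}
\]
defines an inner product on $\fg^N$.

\begin{lemma}\label{le:korn}
Let $\lambda,K\in\fg^N$. Let $V\in C^{2,\alpha}_{\delta}(M)$, $\delta<0$, be a vector field with $V=\lambda_i$ on each $\Sigma_i$. Then
\[
\int_M\beta^*V\cdot L_{Y_K}\gb=\langle\lambda,K\rangle_c-\int_M\Delta V\cdot(Y_K-X_K).
\]
\end{lemma}

\begin{proof}
Extend $V$ by $\lambda_i$ in $\Omega_i$ and write $Y=Y_K$. The left side equals
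\[
\int_{\R^n}\big(\nabla V\cdot\nabla Y+\partial_aV_b\,\partial_bY_a-\Div V\Div Y\big)=\int_{\R^n}\nabla V\cdot\nabla Y .
\]
Both $Y-X_K$ and $V-X_\lambda$ vanish on $\overline\Omega$. Integration by parts on $M$ therefore gives $\int\nabla V\cdot\nabla(Y-X_K)=-\int_M\Delta V\cdot(Y-X_K)$ and $\int\nabla(V-X_\lambda)\cdot\nabla X_K=0$. The lemma follows.
\end{proof}

\subsection{Variation formulas}

For $(g-\gb,u-1)\in C^{2,\alpha}_{-q}(M)$, the Regge--Teitelboim functional is
\[
\sF(g,u)=\lim_{r\to\infty}\bigg(\int_{M\cap B_r}uR_g\,d\mathrm{vol}_g-\int_{|x|=r}(\Div g-d\tr g)\cdot\frac xr\bigg).
\]
By the divergence theorem it is the sum of an absolutely convergent integral over $M$ and an integral over $\Sigma$. It is smooth, and it is invariant under rigid motions and under diffeomorphisms that are the identity near infinity. If $R_g=0$, it equals $-\varkappa\, m_{\mathrm{ADM}}(g)$. Its first variation in the direction $(h,v)$ is \cite[Lemma 3.1]{AH}
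\begin{equation}\label{eq:first}
\int_M\langle\cE(g,u),(h,v)\rangle_g\,d\mathrm{vol}_g+\int_\Sigma\big\langle(uA_g-\nu_g(u)g^\intercal,2u),(h^\intercal,DH|_g(h))\big\rangle_g\,d\sigma_g,
\end{equation}
where
\[
\cE(g,u)=\big(-u\Ric_g+\nabla_g^2u-(\Delta_gu)g+\tfrac12uR_gg,\ R_g\big).
\]

We write $\bh=(h,v)$ and $\pi\bh=(h^\intercal,DH(h))$. The linearization of $\cE$ at $(\gb,1)$ is the formally self-adjoint operator
\[
P\bh=\big(-DG(h)+\nabla^2v-(\Delta v)\gb,\ DR(h)\big).
\]
Its first component is divergence free, and $P(L_X\gb,0)=0$. A solution of $P\bh=0$ is called a \emph{static vacuum deformation}. Equivalently, $D\Ric(h)=\nabla^2v$ and $\Delta v=0$.

Linearizing the boundary integral in \eqref{eq:first} with respect to $(g,u)$, with the data it is paired against held fixed, gives the form
\[
\Lambda(\bh,\bk)=\int_\Sigma\langle Q\bh,\pi\bk\rangle,
\]
where
\[
Q\bh=\big(DA(h)+vA-\nu(v)\gb^\intercal-2A\circ h^\intercal+\tfrac12(\tr h^\intercal)A,\ 2v+\tr h^\intercal\big).
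\]
Note that $\Lambda(\bh,\bk)$ depends on $\bk$ only through $\pi\bk$. Put $[\bh,\bk]=\Lambda(\bh,\bk)-\Lambda(\bk,\bh)$. The Green-type identity \cite[Proposition 3.3]{AH} states that, for $\bh,\bk\in C^2_{-q}(M)$,
\begin{equation}\label{eq:green}
\int_M\big(\langle P\bh,\bk\rangle-\langle P\bk,\bh\rangle\big)=-[\bh,\bk].
\end{equation}
Since $P$ is self-adjoint on $\R^n$, the corresponding integral over $\Omega$ equals $+[\bh,\bk]$. Both \eqref{eq:first} and \eqref{eq:green} are integrations by parts and do not require $\Sigma$ to be connected.

\section{Energy identity for static vacuum deformations}\label{se:energy}

Let $\dot H^1$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla\cdot\|_{L^2}$. Since $2q>n-2$, it contains every Lipschitz tensor that lies in $C^1_{-q}$ near infinity. The symmetric form
\[
\cA(k,k')=\int_{\R^n}DG(k)\cdot k'
\]
extends continuously to $\dot H^1$. The next lemma is the stability of flat space \cite{CM}.

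\begin{lemma}\label{le:pos}
If $k\in\dot H^1$ and $DR(k)=0$ in $\R^n$, then $\cA(k,k)\ge0$. If equality holds, the linearized curvature tensor of $k$ vanishes.
\end{lemma}

\begin{proof}
Let $\tilde k(\xi)$ be the Fourier transform of $k$, and let $\Pi$ be the projection onto $\xi^\perp$. The transforms of $DR(k)$ and $DG(k)$ are
\[
|\xi|^2\tr(\Pi\tilde k)\qquad\text{and}\qquad\tfrac12|\xi|^2\big(\Pi\tilde k\Pi-\tr(\Pi\tilde k)\Pi\big).
\]
Hence $\cA(k,k)=\frac12\int|\xi|^2|\Pi\tilde k\Pi|^2d\xi$. If this vanishes, then $\tilde k=\xi\otimes w+w\otimes\xi$ almost everywhere, for some $w(\xi)$. The symbol of the linearized curvature tensor annihilates such tensors.
\end{proof}

Let $\be=(e,z)$ be a smooth static vacuum deformation defined near $\overline\Omega$. We set
\[
\cS(\be)=\{k\in\dot H^1:\ DR(k)=0\text{ in }\R^n,\ k=-e\text{ in }\Omega\}.
\]

\begin{proposition}\label{pr:energy}
Let $\br=(r,y)\in C^{2,\alpha}_{-q}(M)$ be a static vacuum deformation with $\pi\br=-\pi\be$. There is a compactly supported vector field $Z\in C^{3,\alpha}(M)$, vanishing on $\Sigma$, such that
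\[
\hat r=\begin{cases}r+L_Z\gb&\text{in }M,\\-e&\text{in }\Omega\end{cases}
\]
is Lipschitz, belongs to $\cS(\be)$, and satisfies
\[
\min_{k\in\cS(\be)}\cA(k,k)=\cA(\hat r,\hat r)=[\br,\be]=\Lambda(\be,\be)-\Lambda(\br,\br).
\]
\end{proposition}

\begin{proof}
Cut off $\be$ away from $\overline\Omega$, so that it is smooth and compactly supported in $\R^n$. By \cite[Lemma 2.5]{AH} there is $Z$ as stated such that $f=r+e+L_Z\gb$ has $f(\nu,\cdot)=0$ on $\Sigma$ and has the same Bartnik data as $r+e$. Thus $f=0$ and $DH(f)=0$ on $\Sigma$.

The extension $\hat f$ of $f$ by zero is Lipschitz. On $\Sigma$ we have
\[
(\Div f-d\tr f)(\nu)=-\tr(\nabla_\nu f)^\intercal=-2DH(f)=0 .
\]
So the distribution $DR(\hat f)$ has no singular part. It equals $DR(e)$ in $M$, and $DR(e)=0$ in $\Omega$. Hence $DR(\hat f)=DR(e)$ on $\R^n$, and $\hat r=\hat f-e\in\cS(\be)$.

Extend $y$ to a $C^2$ function on $\R^n$. In $M$ we have $DG(\hat r)=\nabla^2y-(\Delta y)\gb$. Therefore
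\begin{equation}\label{eq:weak}
\cA(\hat r,k)=-\int_{\R^n}(\Div k-d\tr k)\cdot\nabla y
\end{equation}
for $k\in C_c^\infty(\operatorname{Int}M)$. By density, \eqref{eq:weak} holds for all $k\in\dot H^1$ that vanish in $\Omega$. Since $y\in\dot H^1$, the right side is zero if $DR(k)=0$. Thus $\hat r$ is $\cA$-orthogonal to the difference of any two elements of $\cS(\be)$, and it is a minimizer by Lemma~\ref{le:pos}.

Taking $k=\hat f$ in \eqref{eq:weak} gives $\cA(\hat r,\hat f)=\int y\,DR(e)$. Also $\int(\nabla^2z-(\Delta z)\gb)\cdot\hat r=0$, because $DR(\hat r)=0$. Hence
\[
\cA(\hat r,\hat r)=\int_{\R^n}\big(y\,DR(e)-DG(e)\cdot\hat r\big)=\int_{\R^n}\langle P\be,(\hat r,y)\rangle=\int_M\langle P\be,\br\rangle .
\]
The last step holds because $P\be$ is compactly supported in $\operatorname{Int}M$ and its first component is divergence free. By \eqref{eq:green} the last integral is $[\br,\be]$. This equals $\Lambda(\be,\be)-\Lambda(\br,\br)$, since $\pi\br=-\pi\be$.
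\end{proof}

\begin{corollary}\label{co:ker}
Let $\bh=(h,v)\in C^{2,\alpha}_{-q}(M)$ satisfy $P\bh=0$, $\pi\bh=0$ and $\beta h+dv=0$. Then $v=0$ and $h=L_{X_K}\gb$ for some $K\in\fg^N$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pr:energy} with $\be=0$ and $\br=\bh$. We get $\cA(\hat r,\hat r)=0$, so the linearized curvature tensor of $\hat r$ vanishes. In particular $\nabla^2v=D\Ric(h)=0$, and $v=0$ by its decay.

By Saint-Venant's theorem, $\hat r=L_Y\gb$ on $\R^n$, where
\[
2\partial_a\partial_bY_l=\partial_a\hat r_{bl}+\partial_b\hat r_{al}-\partial_l\hat r_{ab}=O(|x|^{-q-1}).
\]
So $\nabla Y$ tends to a skew matrix. After subtracting a Killing field, $\nabla Y=O(|x|^{-q})$. Since $\hat r=0$ in $\Omega$, the field $Y$ is Killing in each $\Omega_i$. Then $X=Y-Z$ has Killing boundary values, $h=L_X\gb$, and $\Delta X=-\beta h=0$. A harmonic field of sublinear growth tends to a constant. After subtracting that constant, $X=X_K$ for some $K$.
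\end{proof}

\section{Necessary and sufficient condition for existence}\label{se:red}

In this section we prove Theorem~\ref{th:red}. We allow configurations with $E_1\ne\mathrm{Id}$.

\subsection{Boundary value problem under the balanced harmonic gauge}

For a pair $(g,u)$ on $M$, define a vector field $V$ and an element $\cJ(g,u)$ of $(\fg^N)^*$ by
\[
V=\sum_lu^{-1}\Div_g(u\nabla_gx^l)\,\partial_l,\qquad \cJ(g,u)(K)=\sum_i\int_{\Sigma_i}u\,\nu_g\cdot K_i\,d\sigma_g .
\]
We say that $(g,u)$ is in \emph{balanced harmonic gauge} if $V=0$ and $\cJ(g,u)=0$. This condition is invariant under Euclidean isometries, and $(\gb,1)$ satisfies it. The linearization of $V$ is $\beta h+dv$. From $\nu_g^l\,d\sigma_g=\sqrt{\det g}\,g^{lj}\nu_j\,d\sigma$ we obtain
\begin{equation}\label{eq:DJ}
D\cJ(\bh)(K)=\sum_i\int_{\Sigma_i}\big((v+\tfrac12\tr h)\gb-h\big)(\nu,K_i).
\end{equation}

We introduce an additional unknown $\lambda\in\fg^N$, and regard it as the vector field along $\Sigma$ that equals $\lambda_i$ on $\Sigma_i$. Consider the system
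\begin{equation}\label{eq:sys}
\begin{cases}
-u\Ric_g+\nabla^2_gu-u\cD_gV=0,\qquad \Delta_gu-V(u)=0&\text{in }M,\\
V-\lambda=0,\qquad (g^\intercal,H_g)-(\gb^\intercal,H)=b&\text{on }\Sigma,\\
\cJ(g,u)=0.
\end{cases}
\end{equation}
Its left sides define a smooth map from a neighborhood of $(\gb,1,0)$ in $\big((\gb,1)+C^{2,\alpha}_{-q}\big)\times\fg^N$ to $C^{0,\alpha}_{-q-2}\times C^{1,\alpha}(\Sigma)\times\cB\times(\fg^N)^*$. The linearization at $(\gb,1,0)$ is
\[
\mathcal L(\bh,\lambda)=\big(\tfrac12\Delta h,\ \Delta v,\ (\beta h+dv)|_\Sigma-\lambda,\ \pi\bh,\ D\cJ(\bh)\big).
\]

\begin{proposition}\label{pr:iso}
The operator $\mathcal L$ is an isomorphism. If the first three components of $\mathcal L(\bh,\lambda)$ vanish, then $\lambda=0$, $\beta h+dv=0$ and $P\bh=0$.
\end{proposition}

\begin{proof}
Let $B\bh=((\beta h+dv)|_\Sigma,\pi\bh)$. For connected $\Sigma$, the operator $\bh\mapsto(\frac12\Delta h,\Delta v,B\bh)$ is Fredholm of index zero \cite[Lemma 4.6]{AH}; see also \cite[Proposition 3.1]{AK}. By Lemma~\ref{le:lap}, this is equivalent to the same property of $f\mapsto B\mathcal Pf$, where $\mathcal Pf$ is the decaying harmonic extension of $f\in C^{2,\alpha}(\Sigma)$.

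For general $\Sigma$, compare $\mathcal Pf$ with the harmonic extension of $f|_{\Sigma_i}$ to $\R^n\setminus\Omega_i$. The difference is harmonic near $\Sigma_i$ and vanishes on $\Sigma_i$, so all its derivatives there are bounded in terms of $\sup|f|$. Hence $B\mathcal P$ is a compact perturbation of the direct sum of the operators of the individual bodies, and it has index zero. We have added $\dim\fg^N$ unknowns and as many equations, so $\mathcal L$ has index zero.

Suppose that the first three components vanish. Then $V=\beta h+dv$ is harmonic, decays, and equals $\lambda$ on $\Sigma$. So $V=X_\lambda$. Moreover $-D\Ric(h)+\nabla^2v=\cD V$ and $\Delta v=0$, which gives $P\bh=(\beta^*V,-\Div V)$. The pair $(L_{Y_K}\gb,0)$ is compactly supported in $\operatorname{Int}M$ and is annihilated by $P$. By self-adjointness and Lemma~\ref{le:korn},
\[
0=\int_M\beta^*V\cdot L_{Y_K}\gb=\langle\lambda,K\rangle_c\qquad\text{for all }K.
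\]
Thus $\lambda=0$, $V=0$ and $P\bh=0$.

If also $\pi\bh=0$, then $\bh=(L_{X_K}\gb,0)$ by Corollary~\ref{co:ker}. Since $2\Div\beta^*X_K=\Delta X_K=0$ in $M$, formula \eqref{eq:DJ} and Lemma~\ref{le:korn} give
\[
D\cJ(\bh)(K)=-2\int_\Sigma\beta^*X_K(\nu,Y_K)=\int_M\beta^*X_K\cdot L_{Y_K}\gb=\langle K,K\rangle_c .
\]
Hence $\mathcal L$ is injective, and so it is an isomorphism.
\end{proof}

In particular, each $b\in\cB$ determines a static vacuum deformation $\bh_{b,c}$ with $\mathcal L(\bh_{b,c},0)=(0,0,0,b,0)$. We define
\begin{equation}\label{eq:W}
W(b,c)=-\frac1{2\varkappa}\Lambda(\bh_{b,c},\bh_{b,c}).
\end{equation}
By \eqref{eq:green}, any static vacuum deformation $\bh\in C^{2,\alpha}_{-q}(M)$ with $\pi\bh=b$ gives the same value. It follows that $W$ is unchanged when all bodies are moved by one rigid motion.

For small $K\in\fg^N$, the time-one flow $\psi_K$ of $Y_K$ maps $M_c$ onto $M_{c(K)}$, where $c(K)=(\exp(K_i)E_i)_i$. It is rigid near each boundary component and is the identity near infinity. After pulling back by $\psi_K$, the system \eqref{eq:sys} for $c(K)$ is posed on fixed Banach spaces and depends smoothly on $K$.

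We apply the implicit function theorem and use the compactness of $\overline U$. For small $\|b\|$ and all configurations $c$ near $\overline U$, we obtain a solution $(g_{b,c},u_{b,c},\lambda_{b,c})$ of \eqref{eq:sys}. It is the only solution in a ball of fixed radius about $(\gb,1,0)$. After pulling back, it depends smoothly on $(b,c)$. Its derivative in $b$ at $b=0$ is $(\bh_{b,c},0)$, so
\begin{equation}\label{eq:size}
\|(g_{b,c}-\gb,u_{b,c}-1)\|_{C^{2,\alpha}_{-q}}\le C\|b\|,\qquad|\lambda_{b,c}|\le C\|b\|^2 .
\end{equation}
Define
\[
\mu(b,c)=-\varkappa^{-1}\sF(g_{b,c},u_{b,c}).
\]
By uniqueness, $\mu$ is invariant when all bodies are moved by one small rigid motion. So a critical point of $\mu(b,\cdot)$ on $\cC$ is critical among all configurations.

\subsection{Critical points of the reduced mass}

We decrease the bound $\epsilon_0$ on $\|b\|$ as needed, and omit the subscripts $b,c$.

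\begin{lemma}\label{le:V}
The solution satisfies $\|V\|_{C^{2,\alpha}_{-q-1}}\le C|\lambda|$ and $\|\Delta V\|_{C^{0,\alpha}_{-q-3}}\le C\|b\||\lambda|$. Moreover,
\begin{equation}\label{eq:EV}
\cE(g,u)=\big(u\beta_g^*V-\tfrac12V(u)g,\ -\Div_gV+u^{-1}V(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:EV} follows from the first line of \eqref{eq:sys} and its trace. That line says that $\mathbf g=u^2dt^2+g$ solves the Ricci--DeTurck equation $\Ric_{\mathbf g}+\cD_{\mathbf g}V=0$. This system is elliptic, so $(g,u)$ is smooth in the interior. The Bianchi identity gives
\[
\Delta_{\mathbf g}V+\Ric_{\mathbf g}(V)=0 .
\]
We know that $V\in C^{1,\alpha}_{-q-1}$ and that its boundary values are smooth. Schauder theory then gives $V\in C^{2,\alpha}_{-q-1}$.

By \eqref{eq:size}, the operator acting on $V$ differs from $\Delta$ by at most $C\|b\|$ in norm. Thus
\[
\|\Delta V\|_{C^{0,\alpha}_{-q-3}}\le C\|b\|\|V\|_{C^{2,\alpha}_{-q-1}}.
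\]
Since $q\ne n-3$, Lemma~\ref{le:lap} gives
\[
\|V\|_{C^{2,\alpha}_{-q-1}}\le C\big(\|\Delta V\|_{C^{0,\alpha}_{-q-3}}+|\lambda|\big).
\]
For small $\|b\|$ these two inequalities imply both estimates.
\end{proof}

\begin{proposition}\label{pr:crit}
The configuration $c$ is a critical point of $\mu(b,\cdot)$ if and only if $\lambda_{b,c}=0$. In that case $(g_{b,c},u_{b,c})$ is an extension of $b$ in balanced harmonic gauge, and its mass is $\mu(b,c)$. In addition, Theorem~\ref{th:red}(3) holds with $W$ given by \eqref{eq:W}.
\end{proposition}

\begin{proof}
Differentiate $\psi_{sK}^*(g_{b,c(sK)},u_{b,c(sK)})$ at $s=0$. If $b=0$, the derivative is $(L_{Y_K}\gb,0)$. In general it differs from this by $O(\|b\||K|)$ in $C^{2,\alpha}_{-q}$. The Bartnik data do not depend on $s$, so the boundary term in \eqref{eq:first} vanishes. Lemma~\ref{le:V} and Lemma~\ref{le:korn} now give
\begin{align*}
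-\varkappa\frac d{ds}\Big|_{s=0}\mu(b,c(sK))&=\int_M\beta^*V\cdot L_{Y_K}\gb+O(\|b\||\lambda||K|)\\
&=\langle\lambda,K\rangle_c+O(\|b\||\lambda||K|).
\end{align*}
The error integrals converge because $2q+2>n$. If $\lambda=0$, then $c$ is critical. Conversely, if $c$ is critical and $\|b\|$ is small, taking $K=\lambda$ shows that $\lambda=0$. When $\lambda=0$, Lemma~\ref{le:V} gives $V=0$, so \eqref{eq:sys} is the static vacuum system.

Next fix $c$ and differentiate $\mu(sb,c)$ in $s$. By \eqref{eq:size} and Lemma~\ref{le:V}, the interior term in \eqref{eq:first} is $O(s^2)$. By the definitions of $m$ and $\Lambda$, the boundary term is
\[
-\varkappa\, m(b)+s\Lambda(\bh_{b,c},\bh_{b,c})+O(s^2).
\]
Since $\mu(0,c)=0$, the second-order Taylor polynomial of $\mu(\cdot,c)$ at $0$ is $m(b)+W(b,c)$. As $\mu$ is smooth in $(b,c)$, Taylor's theorem gives the estimate in $C^2(U)$.
\end{proof}

\subsection{Existence and uniqueness of the gauge}

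\begin{lemma}\label{le:gauge}
Let $c$ lie in a compact set of configurations, and let $(g,u)$ be a pair on $M_c$ of sufficiently small size $\delta$. There are a configuration $c'$ with $\dist(c,c')\le C\delta$ and a diffeomorphism $y:M_c\to M_{c'}$ inducing the identity on $\Sigma$, such that $y_*(g,u)$ is in balanced harmonic gauge and has size at most $C\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:lap} and perturbation of a right inverse, there is a solution $y_0$ of $\Div_g(u\nabla_gy)=0$ with $y_0=x$ on $\Sigma$ and $\|y_0-x\|_{C^{3,\alpha}_{1-q}}\le C\delta$. For small $K\in\fg^N$, let $y_K-y_0\in C^{3,\alpha}_{-q}$ be the solution of the same equation with boundary values $\exp(K_i)x-x$ on $\Sigma_i$.

The map $y_K$ extends to a $C^1$-small perturbation of the identity of $\R^n$. So it is a diffeomorphism from $M_c$ onto $M_{c(K)}$. The pair $(y_K)_*(g,u)$ has $V=0$, and the value of $\cJ$ for this pair is
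\[
\Psi(K)(K')=\sum_i\int_{\Sigma_i}u\,\nu_g(y_K)\cdot K'_i(y_K)\,d\sigma_g .
\]
The map $\Psi$ is smooth in $K$. It is within $C\delta$ in $C^2$ of the corresponding map $\Psi_0$ for $(\gb,1)$. We have $\Psi_0(0)=0$ and
\begin{align*}
D\Psi_0(K)(K')&=\sum_i\int_{\Sigma_i}\big(\nu(X_K)\cdot K_i'+\nu\cdot\nabla_{K_i}K'_i\big)\\
&=-\int_M\nabla X_K\cdot\nabla X_{K'}-\sum_i\int_{\Omega_i}\nabla K_i\cdot\nabla K_i'=-\langle K,K'\rangle_c .
\end{align*}
This form is nondegenerate, so $\Psi$ has a zero with $|K|\le C\delta$. Take $y=y_K$ and $c'=c(K)$.
\end{proof}

\begin{lemma}\label{le:inj}
Let $c,c'\in\cC$ lie in a fixed compact set. If two extensions of sufficiently small size on $M_c$ and $M_{c'}$ are in balanced harmonic gauge and are equivalent, then $c=c'$.
\end{lemma}

\begin{proof}
Let $\psi:(M_c,g,u)\to(M_{c'},g',u')$ be an equivalence. It preserves orientation, so $\nabla\psi=O+O(|x|^{-q})$ for some $O\in SO(n)$; see \cite[Corollary 3.2]{Ba86}. Move the target by a rotation so that $O=I$. Then $Y=\psi-x$ solves $\Div_g(u\nabla_gY)=0$ and grows sublinearly. By the standard asymptotics of such solutions \cite{Ba86}, $Y$ is a constant plus an element of $C^2_{-q}$. Translate the target so that this constant is zero.

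On $\Sigma_i$ we have $\psi=O_ix+p_i$ with $O_i\in SO(n)$. The two conditions $\cJ=0$ say that $u\,\nu_g(x)$ and $u\,\nu_g(\psi)$ have zero integral over $\Sigma_i$, and that the matrices
\[
S_i=\int_{\Sigma_i}u\,\nu_g(x)\otimes x\,d\sigma_g,\qquad S_i'=\int_{\Sigma_i}u\,\nu_g(\psi)\otimes\psi\,d\sigma_g
\]
are symmetric. Both matrices are close to $|\Omega_i|I$, so they are positive definite. Therefore
\begin{align*}
-\int_Mu|\nabla_gY|_g^2\,d\mathrm{vol}_g&=\int_\Sigma u\,\nu_g(Y)\cdot Y\,d\sigma_g\\
&=\sum_i\Big(\tr\big((I-O_i)S_i\big)+\tr\big((I-O_i^{-1})S'_i\big)\Big)\ge0 .
\end{align*}
So $Y=0$, and $c$ and $c'$ differ by a single rigid motion. Since $E_1=E_1'=\mathrm{Id}$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
Parts (1) and (3) follow from \eqref{eq:size}, Proposition~\ref{pr:crit} and Lemma~\ref{le:inj}. For (2), apply Lemma~\ref{le:gauge} and then a small rigid motion to arrange that $E_1=\mathrm{Id}$. The resulting pair solves \eqref{eq:sys} with $\lambda=0$, on a configuration $c$ with $\dist(c,c_0)\le C\delta$, and has size at most $C\delta$. If $\delta_0$ is small, then $c\in U$, and by uniqueness the pair is $(g_{b,c},u_{b,c})$. By Proposition~\ref{pr:crit}, $c$ is critical.
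\end{proof}

We will use part (3) in the following form: as $\epsilon\searrow0$ and $b'\to b^*$,
\begin{equation}\label{eq:lim}
\epsilon^{-2}\big(\mu(\epsilon b',\cdot)-\epsilon\, m(b')\big)\longrightarrow W(b^*,\cdot)\quad\text{in }C^2(U).
\end{equation}

\section{Interaction between the boundary components}\label{se:W}

\subsection{A decomposition of the quadratic term}

Partition the bodies into groups $J$. Write $\Omega_J$, $b_J$, $c_J$ for the bodies, data and configuration of the group $J$. Let $\bs_J\in C^{2,\alpha}_{-q}(\R^n)$ be a pair that, outside $\Omega_J$, is a static vacuum deformation with $\pi\bs_J=b_J$ and is smooth away from $\overline\Omega_J$. For example, we may extend $\bh_{b_J,c_J}$ arbitrarily into $\Omega_J$. The \emph{external field} is
\[
\be=(e,z)=\sum_{J'\ne J}\bs_{J'}\quad\text{near }\overline\Omega_J .
\]

\begin{proposition}\label{pr:split}
With the second sum taken over unordered pairs of distinct groups,
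\[
W(b,c)=\sum_JW(b_J,c_J)+\frac1\varkappa\sum_{\{J,J'\}}\int_{\R^n}\langle P\bs_J,\bs_{J'}\rangle+\sR,
\]
where
\begin{equation}\label{eq:R}
\sR=\frac1{2\varkappa}\min_{k\in\cS(\be)}\cA(k,k)=W(\pi\be,c)+\frac1{2\varkappa}\Lambda(\be,\be).
\end{equation}
\end{proposition}

\begin{proof}
Let $\br=\bh_{-\pi\be,c}$ and $\bs=\sum_J\bs_J$. Let $\bt=\bs_J$ near $\overline\Omega_J$, so that $\bs=\bt+\be$ there. Then $\bh=\bs+\br$ is a static vacuum deformation on $M$ with $\pi\bh=\pi\bt=b$. Since $\pi(\be+\br)=0$,
\[
\Lambda(\bh,\bh)=\Lambda(\bt,\bt)+\Lambda(\be+\br,\bt)=\Lambda(\bt,\bt)+[\be,\bt]+[\br,\bt].
\]
The first term is $-2\varkappa\sum_JW(b_J,c_J)$. By the Green-type identity on $\Omega$ and the self-adjointness of $P$,
\[
[\be,\bt]=-\int_\Omega\langle P\bt,\be\rangle=-2\sum_{\{J,J'\}}\int_{\R^n}\langle P\bs_J,\bs_{J'}\rangle .
\]
Finally, $[\br,\bs]=0$ by \eqref{eq:green}, so $[\br,\bt]=-[\br,\be]$. Proposition~\ref{pr:energy} identifies $[\br,\be]$ with $2\varkappa\sR$ and gives both expressions in \eqref{eq:R}.
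\end{proof}

For a group consisting of one body, the term $W(b_J,c_J)$ does not depend on $c$.

\begin{lemma}\label{le:R}
The term $\sR$ has the following properties.
\begin{enumerate}
\item $\sR\ge0$, and $\sR>0$ unless $\nabla^2z=0$ in $\Omega$.
\item Let $\sigma>0$ be small, and let $\Omega^\sigma$ be the $\sigma$-neighborhood of $\Omega$. If the bodies are at mutual distance at least $2\sigma$, then $\sR\le C\|e\|^2_{C^2(\Omega^\sigma)}$, where $C$ depends only on $\sigma$ and the shapes of the bodies.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{le:pos}, $\sR\ge0$. If $\sR=0$, the minimizer has zero linearized curvature. Then $\nabla^2z=D\Ric(e)=0$ in $\Omega$.

(2) Fix $i$. Let $\chi$ be a cutoff that equals $1$ near $\overline\Omega_i$ and is supported in the $\sigma$-neighborhood of $\Omega_i$. The function $\varrho=DR(\chi e)$ is supported in the connected collar $\mathcal N$ of width $\sigma$ outside $\Sigma_i$. It is orthogonal to affine functions.

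On a bounded connected Lipschitz domain, the divergence has a bounded right inverse from the elements of $H^l_0$ with mean zero to $H_0^{l+1}$ \cite[Section III.3]{Ga}. So $\varrho=\Div Y$ with $Y\in H^1_0(\mathcal N)$, and $\int Y=-\int x\varrho=0$. Applying the right inverse again and symmetrizing, we find a symmetric $S\in H^2_0(\mathcal N)$ with $\Div\Div S=\varrho$ and $\|S\|_{H^2}\le C\|\varrho\|_{L^2}$. (Operators of this kind are used for the constraint equations in \cite{MT}.)

The tensor $k'=S-\frac{\tr S}{n-1}\gb$ satisfies $DR(k')=\varrho$. The sum over $i$ of the tensors $k'-\chi e$ lies in $\cS(\be)$ and gives the bound.
\end{proof}

\subsection{The Newtonian term}

For a compactly supported measure $\rho$ and a function $\Phi$, put
\[
\Phi_\rho(x)=\int|x-y|^{2-n}d\rho(y),\qquad \bn[\Phi]=\big(\tfrac2{n-2}\Phi\gb,\,-\Phi\big).
\]
A direct computation gives
\[
DG(\tfrac2{n-2}\Phi\gb)=-\nabla^2\Phi+(\Delta\Phi)\gb,\qquad DR(\tfrac2{n-2}\Phi\gb)=-\tfrac{2(n-1)}{n-2}\Delta\Phi .
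\]
Hence $P\bn[\Phi_\rho]=(0,\varkappa\rho)$.

Suppose that $\rho_i\in C_c^\infty(\Omega_i)$ and $b|_{\Sigma_i}=\pi\bn[\Phi_{\rho_i}]$, in the original position of each body. Proposition~\ref{pr:split}, with one body in each group, gives
\begin{equation}\label{eq:newton}
W(b,c)=\mathrm{const}-\sum_{i<l}\iint\frac{\rho_i(x)\rho_l(y)}{|E_ix-E_ly|^{n-2}}\,dx\,dy+\sR(c).
\end{equation}
For general data we need only the leading term at large distances.

\begin{lemma}\label{le:far}
Let $\bs$ be $\bh_{b,c}$, extended to a $C^{2,\alpha}$ pair on $\R^n$. Then
\[
\bs=\bn[m(b)|x|^{2-n}]+O(|x|^{1-n}),
\]
with the corresponding estimates for derivatives, uniformly for $c$ in compact sets. Moreover, $\int_{\R^n}P\bs=(0,\varkappa\, m(b))$ componentwise.
\end{lemma}

\begin{proof}
The components of $\bs=(h,v)$ are harmonic in $M$. So $\bs=(S,-m)|x|^{2-n}+O(|x|^{1-n})$ for a constant matrix $S$ and a number $m$. The leading term of $\beta h+dv=0$ gives $S=(\frac12\tr S-m)\gb$, that is, $S=\frac{2m}{n-2}\gb$.

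It follows that the flux of $\Div h-d\tr h$ at infinity is $\varkappa m$. This flux equals $\int_{\R^n}DR(h)$. Since $DR(h)=0$ in $M$, formula \eqref{eq:first} at $(\gb,1)$ gives $m=m(b)$. The first component of $P\bs$ is compactly supported and divergence free, so its integral is zero.
\end{proof}

\section{Prescribing the number of extensions}\label{se:count}

We prove Theorem~\ref{th:count} by choosing the densities in \eqref{eq:newton} so that $\sR$ is negligible and the Newtonian term approximates a prescribed function. We use the classical Runge approximation in the following form.

\begin{lemma}\label{le:runge}
Let $D$ be a finite union of disjoint compact smooth domains with connected boundaries, and let $\mathcal O$ be a nonempty open set disjoint from $D$. Every function $f$ that is harmonic near $D$ is a limit in $C^6(D)$ of potentials $\Phi_\rho$ with $\rho\in C_c^\infty(\mathcal O)$.
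\end{lemma}

\begin{proof}
Shrink $\mathcal O$ and enlarge $D$ slightly to a set $D'$ of the same kind. By interior estimates, it suffices to approximate $f$ uniformly on $D'$. Suppose that a signed measure $\varsigma$ on $D'$ annihilates all these potentials. Then $\Phi_\varsigma$ vanishes in $\mathcal O$, and hence in the connected set $\R^n\setminus D'$. Near $D'$ we have $f=\Phi_\rho$, where $\rho$ is a multiple of $\Delta(\chi f)$ for a cutoff $\chi$. This $\rho$ is supported outside $D'$, so $\int f\,d\varsigma=\int\rho\,\Phi_\varsigma=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
We may assume that $c_0=(\mathrm{Id},\dots,\mathrm{Id})$. Choose disjoint closed tubular neighborhoods $D_i$ of the $\overline\Omega_i$. For $i\ge2$, choose points $z_i$ far from the bodies and from each other. Let $\varsigma_i$ be the sum of the unit point masses at the $2n+1$ points $z_i$ and $z_i\pm e_l$, where $e_1,\dots,e_n$ is the standard basis. Let $B$ be the union of the closed balls of radius $1/4$ about all these points.

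Write $E_ix=z_i+p_i+O_i(x-z_i)$ for $i\ge2$, and let
\[
U_0=\{c\in\cC:\ |p_i|<r,\ |O_i-I|<r\ \text{ for all }i\ge2\}.
\]
Take $r$ so small that the following hold on $\overline U_0$: each $E_i^{-1}E_l\overline\Omega_l$ lies in $\operatorname{Int}D_l$, each $E_i$ moves the marked points by less than $1/8$, and $I$ is the only critical point of the trace on $\{O\in SO(n):|O-I|\le r\}$. This critical point is nondegenerate.

Apply Theorem~\ref{th:red} with $U\supset\overline U_0$ and $\cK=\{c_0\}$. For small $\delta$, every extension of size at most $\delta$ on $M_{c_0}$ comes from a critical point in $U_0$. Conversely, there is $\eta>0$, depending on $\delta$, such that for small $b$ each critical point within distance $\eta$ of $c_0$ gives an extension of size at most $\delta$ on $M_{c_0}$. Indeed, it suffices to pull back by the appropriate $\psi_K$.

By \eqref{eq:lim}, it is therefore enough to find $b^*$ such that
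\begin{itemize}
\item[$(*)$] $W(b^*,\cdot)$ has exactly $j$ critical points in $\overline U_0$, and they are nondegenerate and lie in $U_0$ at distance less than $\eta$ from $c_0$.
\end{itemize}

\emph{The model function.} Let $\mathsf p$ be a complex polynomial whose derivative has exactly $j$ zeros, all simple and very close to $0$. For small $s>0$, the harmonic polynomial
\[
f_2(x)=\operatorname{Re}\mathsf p(x_1+\sqrt{-1}\,x_2)+s\big(x_3^2+\dots+x_n^2-(n-2)x_2^2\big)
\]
has exactly $j$ critical points in $\{|x|\le r\}$. They are nondegenerate and close to $0$. For $i\ge3$, let $f_i$ be a nondegenerate harmonic quadratic form.

Define a harmonic function $\varphi$ near $B$ by $\varphi(x)=f_i(x-z_i)$ near $z_i$ and $\varphi(x)=\pm x_l$ near $z_i\pm e_l$. Then
\[
F(c):=\sum_{i\ge2}\int\varphi(E_iy)\,d\varsigma_i(y)=\sum_{i\ge2}\big(f_i(p_i)+2\tr O_i\big).
\]
The function $F$ has property $(*)$, and this property is open in $C^2(\overline U_0)$.

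\emph{The densities.} Let $\theta\in(0,1)$, and write $\Phi_i=\Phi_{\rho_i}$. By Lemma~\ref{le:runge}, choose $\rho_1\in C_c^\infty(\Omega_1)$ with
\[
\|\theta\Phi_1+\varphi\|_{C^6(B)}+\sum_{l\ge2}\|\Phi_1\|_{C^6(D_l)}\le\theta .
\]
Then choose $\rho_i\in C_c^\infty(\Omega_i)$ for $i=2,\dots,N$ in turn, with
\[
\|\Phi_i-\theta\Phi_{\varsigma_i}\|_{C^6(D_1)}+\sum_{l\ne1,i}\|\Phi_i\|_{C^6(D_l)}\le\theta\Big(1+\sum_{l<i}\|\rho_l\|_{L^1}\Big)^{-1}.
\]
Let $b^*|_{\Sigma_i}=\pi\bn[\Phi_i]$.

We estimate the terms of \eqref{eq:newton} in $C^2(\overline U_0)$, with constants independent of $\theta$. The term of the pair $(1,i)$ is
\begin{align*}
-\int\rho_1(x)\Phi_i(E_i^{-1}x)\,dx&=-\theta\int\Phi_1(E_iy)\,d\varsigma_i(y)+O(\theta)\\
&=\int\varphi(E_iy)\,d\varsigma_i(y)+O(\theta).
\end{align*}
The term of a pair $2\le l<i$ is $-\int\rho_l(x)\Phi_i(E_i^{-1}E_lx)\,dx=O(\theta)$.

In the frame of each body, the external field and its first two derivatives in $c$ are $O(\theta)$ in $C^4$ near that body. The second expression in \eqref{eq:R} therefore gives $\sR=O(\theta^2)$. Hence
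\[
W(b^*,\cdot)=\mathrm{const}+F+O(\theta)\quad\text{in }C^2(\overline U_0),
\]
and $(*)$ holds for small $\theta$.

For the last assertion, the case $j=0$ shows that the continuous quadratic map $b\mapsto d_cW(b,c_0)$ is not identically zero. So it is nonzero on an open dense set. For $b^*$ in this set, $W(b^*,\cdot)$ has no critical point in a closed neighborhood of $c_0$. The claim follows from \eqref{eq:lim} and Theorem~\ref{th:red}(2).
\end{proof}

\section{Bodies in equilibrium}\label{se:eq}

\subsection{Masses of the same sign}

We call a compact set $\cK\subset\cC$ a \emph{well} of a function $F$ if $\min_\cK F<\min_{\partial\cK}F$, where the minimum over the empty set is $+\infty$.

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $b^*=(t_1b_1,\dots,t_Nb_N)$. We show that $W(b^*,\cdot)$ has a well in which the bodies are at mutual distance at least $d_*$. By \eqref{eq:lim}, this set is then a well of $\mu(b,\cdot)$ for small data in the direction $b^*$. An interior minimum point gives the extension, by Theorem~\ref{th:red}(1).

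We argue by induction on $N$. For $N=1$, the single point $\cC$ is a well. Suppose that $\cK'$ is a well, as required, of $W'=W(b',\cdot)$ for the first $N-1$ bodies, where $b'=(t_1b_1,\dots,t_{N-1}b_{N-1})$. Put $w=\min_{\cK'}W'$. Let $m'$ and $m_N$ be the total linearized masses of $b'$ and $b_N$. By hypothesis $m'm_N>0$.

Write $c=(c',E_N)$ and $d=|E_N(0)|$. Choose $d_-$ so large that the last body is at distance at least $d_*$ from the others whenever $c'\in\cK'$ and $d\ge d_-$. We work in this set of configurations.

Apply Proposition~\ref{pr:split} to the data $(b',tb_N)$, $0\le t\le1$, and the groups $\{1,\dots,N-1\}$ and $\{N\}$. Let $\bs'$ extend $\bh_{b',c'}$. Let $\bs_N$ be a fixed extension of the linearized solution for $b_N$ on the single body $\Omega_N$, moved by $E_N$. Up to a constant depending on $t$, the function $W((b',tb_N),\cdot)$ equals
\[
F_t(c)=W'(c')+tI(c)+\sR_t(c),\qquad I(c)=\frac1\varkappa\int_{\R^n}\langle P\bs_N,\bs'\rangle .
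\]
The function $\sR_t(c)$ is continuous in $(t,c)$. By Lemma~\ref{le:far}, the external fields are $O(d^{2-n})$. Together with Lemma~\ref{le:R}(2), that lemma gives
\begin{equation}\label{eq:far}
I(c)=-m'm_Nd^{2-n}+O(d^{1-n}),\qquad0\le\sR_t(c)\le Cd^{4-2n},
\end{equation}
uniformly in $c'$, $t$ and the rotational part of $E_N$.

We claim that $\sR_0>0$. Otherwise, by Lemma~\ref{le:R}(1), the scalar component of $\bs'$ would be affine in the last body. This component is harmonic and decaying in the connected region $M_{c'}$, so it would vanish identically. By Lemma~\ref{le:far}, that contradicts $m'\ne0$.

Now choose $t>0$ so small that $F_t>w$ on the following two sets.
\begin{itemize}
\item On $\{c'\in\partial\cK',\ d\ge d_-\}$. This is possible because $F_t\ge\min_{\partial\cK'}W'-Ct$ there.
\item On the compact set $\{c'\in\cK',\ d=d_-\}$. This is possible because $F_t\ge w+\sR_t-Ct$ there, and $\sR_t\to\sR_0>0$ uniformly.
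\end{itemize}
Fix any such $t$. Let $c'$ minimize $W'$ on $\cK'$ and let $d$ be large. Since $d^{4-2n}=o(d^{2-n})$, \eqref{eq:far} gives a configuration $c_1$ with $F_t(c_1)<w$.

Finally, $F_t\ge w-Cd^{2-n}$ everywhere. So if $d_+$ is large, then $F_t>F_t(c_1)$ on $\{d=d_+\}$. Thus $\{c'\in\cK',\ d_-\le d\le d_+\}$ is a well of $F_t$, and the induction is complete with $t_N=t$.
\end{proof}

\subsection{Star-shaped bodies and round spheres}

\begin{proof}[Proof of Theorem~\ref{th:star}]
We have $b^*|_{\Sigma_i}=\pi\bn[m_i|x|^{2-n}]$. Choose $\rho_i$ to be radial, of total mass $m_i$, and supported near $0$. Write $E_ix=O_ix+x_i$, so that $x_1=0$. By \eqref{eq:newton}, $W(b^*,\cdot)$ differs by a constant from
\[
F(c)=-m_1m_2|x_2|^{2-n}+\sR(c).
\]
On the second body $z=-m_1|x|^{2-n}$, which is not affine. So $\sR>0$ by Lemma~\ref{le:R}(1), and hence $F>0$.

For $s\ge1$, let $c_s$ be given by $E_i^sx=O_ix+sx_i$. Because $\Omega_i$ is star-shaped, $E^s_i\overline\Omega_i\subset s\,E_i\overline\Omega_i$. In particular $c_s\in\cC$.

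Let $k$ be a minimizer for $\sR(c)$, and define $k^s_{ab}(x)=s^{2-n}k_{ab}(x/s)$. Then $DR(k^s)=0$. On $s\,E_l\Omega_l$, and hence on $E_l^s\Omega_l$, we have
\[
k^s=-\frac2{n-2}\sum_{i\ne l}m_i|x-sx_i|^{2-n}\,\gb .
\]
So $k^s$ is admissible for $\sR(c_s)$. Since $\cA(k^s,k^s)=s^{2-n}\cA(k,k)$, we obtain $F(c_s)\le s^{2-n}F(c)$. Therefore
\[
\frac d{ds}\Big|_{s=1}F(c_s)\le-(n-2)F(c)<0,
\]
and $c$ is not critical. The last assertion of the theorem follows from \eqref{eq:lim} and Theorem~\ref{th:red}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:spheres}]
On the unit sphere, the data $(0,-1)$ have linearized mass $1/2$. So (1) follows from Theorem~\ref{th:exist}.

Let $t\le0$. We have
\[
(0,-1)=\pi\big(\bn[\tfrac12|x|^{-1}]+(L_X\gb,0)\big),
\]
where $X=-x/2$ near the unit sphere and $X$ is supported in a thin collar. The term $L_X\gb$ changes neither $P\bs_J$ nor the external field. By Proposition~\ref{pr:split}, $W$ differs by a constant from the function in Theorem~\ref{th:star} with $m_1=1/2$ and $m_2=t/2$. So it has no critical point, and we conclude as before.

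Let $t=1$, and suppose that there is an extension of small size over $\cK$. By Theorem~\ref{th:red}(2), it is equivalent to some $(g,u)=(g_{b,c},u_{b,c})$ with $c$ in a fixed compact set. The reflection that exchanges the two spheres preserves the system \eqref{eq:sys} and the data. By uniqueness it preserves $(g,u)$. Hence the bisecting plane $S$ is totally geodesic.

We now follow \cite[Theorem 2.2]{BS}. The static equations and the Gauss equation give $\Delta_Su=K_Su$, where $K_S$ is the Gauss curvature of $S$. The total geodesic curvature of large circles in $S$ tends to $2\pi$, and $|\nabla u|=O(|x|^{-q-1})$. By the Gauss--Bonnet theorem,
\[
0=\int_SK_S\,d\sigma_g=\int_S|\nabla^S\log u|^2\,d\sigma_g .
\]
So $u=1$ on $S$. On the other hand, $u=1+\epsilon v+O(\epsilon^2)$, and Lemma~\ref{le:far} gives $v=-|x|^{-1}+O(|x|^{-2})$. Both estimates are uniform in $c$. Evaluating at a point of $S$ at a fixed large distance gives a contradiction for small $\epsilon>0$.
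\end{proof}

\end{document}
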